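# A short proof of nonparametric identification for hidden Markov models

Claude

*Autonomous unpublished manuscript*

## Abstract

Alexandrovich, Holzmann and Leister proved that a $K$-state hidden Markov model is identified nonparametrically if its transition probability matrix is ergodic and has full rank, and its state-dependent distributions are distinct. We give a short proof by elementary linear algebra, without Kruskal's theorem or time reversal. A single argument covers stationary and non-stationary chains as well as the number of states. It also gives a stronger result: ergodicity can be replaced by the requirement that each state may be visited, and $2K-1$ observations suffice for every initial distribution. We show that this number cannot be reduced.

## 1. Introduction

Let $(X_t)_{t\in\mathbb N}$ be a time-homogeneous Markov chain on $\{1,\ldots,K\}$ with initial distribution $\lambda$, written as a row vector, and transition probability matrix $\Gamma=(\alpha_{j,k})_{j,k=1,\ldots,K}$. In a hidden Markov model one sees only a second process $(Y_t)_{t\in\mathbb N}$, with values in a measurable space $\mathcal S$. Given the chain, the $Y_t$ are independent, and $Y_t$ has distribution $F_k$ when $X_t=k$. The state-dependent distributions $F_1,\ldots,F_K$ are arbitrary probability measures on $\mathcal S$.

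Alexandrovich et al. (2016) showed that the law of the observations determines these parameters, up to label swapping, if $\Gamma$ is ergodic and of full rank and the $F_k$ are distinct. They use $2K+1$ observations for a stationary chain, and $(2K+1)(K^2-2K+2)+1$ observations for a general initial distribution. Their proof establishes the linear independence of certain block distributions by an inductive construction, repeats this for the time-reversed chain, and applies the theorem of Kruskal (1977) on three-way arrays. The non-stationary case needs, in addition, an inhomogeneous time reversal, a subsampled chain and a bound on the exponent of a primitive matrix.

We prove both results at once, from $2K-1$ observations and with none of these tools. The idea is as follows. Probabilities of the observations are built from products of matrices $D\Gamma$ with $D$ diagonal, and $\Gamma$ itself is one of these matrices. A subspace preserved by all of them is therefore preserved by $\Gamma^{-1}$, and hence by the diagonal factors alone. Since the $F_k$ are distinct, these factors generate all diagonal matrices. This forces a certain $K\times K$ matrix of observable probabilities to be invertible, after which the parameters can be compared directly.

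Much of the method is classical. Factorizations of matrices of observable probabilities go back to Blackwell and Koopmans (1957) and Gilbert (1959). Increasing chains of subspaces, and the uniqueness of a minimal linear representation up to a change of basis, are standard in automata and realization theory; see Schützenberger (1961), Paz (1971) and Ito et al. (1992). For finite-valued observations, such ideas were used to obtain uniqueness up to a permutation by Petrie (1969), Finesso (1990) and Vanluyten et al. (2008). The closest statement known to us is Lemma 5.3 of Schönhuth (2014), who attributes the stationary case to Baras and Finesso. It gives identification from $2K-1$ observations under three conditions: $\Gamma$ is invertible, some symbol has a different probability in each state, and the observed process has rank $K$. Steps 2 and 3 of our proof follow this line of reasoning. Our contribution is the invariance argument in Step 1, which shows that the rank condition holds automatically and which we have not found in the literature.

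A second line of work starts from Allman et al. (2009), who obtained generic identification from Kruskal's theorem. Gassiat et al. (2016) showed that three observations suffice if $\Gamma$ has full rank and the $F_k$ are linearly independent. Spectral arguments can replace Kruskal's theorem in that setting (Bonhomme et al., 2016), but they take linear independence as given. The criterion stated by Tune et al. (2013) does not provide a shortcut either. It is met whenever $\Gamma$ is invertible, even if $F_1=\cdots=F_K$, and so cannot be sufficient as it stands.

## 2. Nonparametric identification

We work under three conditions.

**Assumption 1.** The matrix $\Gamma$ has full rank.

**Assumption 2.** We have $F_j\neq F_k$ whenever $j\ne k$.

**Assumption 3.** For each state $k$ there is a time $s$ with $\operatorname{pr}(X_s=k)>0$.

If $\Gamma$ is irreducible, and in particular if it is ergodic, then Assumption 3 holds for every initial distribution.

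**Theorem 1.** *Let $\lambda,\Gamma,F_1,\ldots,F_K$ be the parameters of a $K$-state hidden Markov model satisfying Assumptions 1–3. Let $\tilde\lambda,\tilde\Gamma,\tilde F_1,\ldots,\tilde F_L$ be the parameters of any hidden Markov model with $L\le K$ states. If $(Y_1,\ldots,Y_{2K-1})$ has the same distribution in both models, then $L=K$ and there is a permutation $\sigma$ of $\{1,\ldots,K\}$ such that*
$$
\tilde\lambda_j=\lambda_{\sigma(j)},\qquad \tilde\alpha_{j,k}=\alpha_{\sigma(j),\sigma(k)},\qquad \tilde F_j=F_{\sigma(j)}\qquad(j,k=1,\ldots,K).
$$

No conditions are placed on the second model. Equality in distribution passes from a longer initial segment to a shorter one, so Theorem 1 contains Theorems 1 and 2 and Corollary 3 of Alexandrovich et al. (2016), in the numbering of the arXiv version. It also applies to chains that are not ergodic.

**Example 1.** In a left-to-right model the chain starts in state 1, and from a state $k<K$ it either stays or moves to $k+1$, each with positive probability. State $K$ is absorbing. The matrix $\Gamma$ is triangular with positive diagonal, and every state can be reached. Thus the model is identified as soon as the $F_k$ are distinct.

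**Example 2.** Let $\Gamma$ be the identity matrix and let $\lambda$ have positive entries. The observations are then a sample from a single, randomly chosen $F_k$. Theorem 1 yields the result of Vandermeulen and Scott (2019) that a mixture of $K$ distinct distributions is identified from groups of size $2K-1$.

Given two models that both satisfy the assumptions, we may apply Theorem 1 with the larger one in the first role. This gives the following extension of Corollary 4 of Alexandrovich et al. (2016).

**Corollary 2.** *Among the hidden Markov models satisfying Assumptions 1–3, the law of $(Y_t)_{t\in\mathbb N}$ determines the number of states and, up to label swapping, all parameters.*

Finally, the number of observations in Theorem 1 is the smallest possible, even for stationary ergodic chains.

**Theorem 3.** *Let $K\ge2$, and suppose that $\mathcal S$ carries two different probability measures. There are two stationary $K$-state hidden Markov models, each with a strictly positive transition probability matrix and satisfying Assumptions 1–3, which have no state-dependent distribution in common but give the same distribution to $(Y_1,\ldots,Y_{2K-2})$.*

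## 3. Discussion

Assumption 3 is necessary, since the distribution attached to a state that is never visited has no effect on the observations. Examples 1 and 2 of Alexandrovich et al. (2016) show that Assumptions 1 and 2 cannot simply be dropped. The same authors suggest that irreducibility might be dispensable, and Theorem 1 confirms this.

We have treated only the identification results of that paper. Its likelihood theory uses identification with an arbitrary initial distribution to show that the Kullback–Leibler contrast separates parameters. Theorem 1 can be substituted at that point, with blocks of length $2K-1$.

## Appendix. Proofs of the identification results

Write $1_K$ for the column vector of ones, $e_k$ for the $k$th unit column vector, $I_K$ for the identity matrix, and a prime for transposition. For a measurable set $A\subset\mathcal S$ let
$$
D(A)=\operatorname{diag}\{F_1(A),\ldots,F_K(A)\},\qquad M(A)=D(A)\Gamma,
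$$
so that $M(\mathcal S)=\Gamma$. A *word* of length $n$ is a sequence $w=(A_1,\ldots,A_n)$ of measurable sets. We put $M(w)=M(A_1)\cdots M(A_n)$, and $M(w)=I_K$ for the empty word. Summing over the hidden states and using $\Gamma1_K=1_K$ gives
$$
\operatorname{pr}(Y_1\in A_1,\ldots,Y_n\in A_n)=\lambda M(w)1_K. \tag{1}
$$
A tilde marks the corresponding quantities in the second model.

### Proof of Theorem 1

**Step 1 (Two spanning sets).** We show that, as $w$ runs through the words of length at most $K-1$, the columns $M(w)1_K$ span $\mathbb R^K$, and so do the rows $\lambda M(w)$.

Let $V_t$ be the span of the columns $M(w)1_K$ with $w$ of length at most $t$. These spaces increase with $t$ and $\dim V_0=1$, so $V_t=V_{t+1}$ for some $t\le K-1$. Call this space $V$. Every $M(A)$ maps $V$ into $V_{t+1}=V$. In particular $\Gamma=M(\mathcal S)$ does, and by Assumption 1 it maps $V$ onto $V$. Hence $\Gamma^{-1}$ preserves $V$, and so does every $D(A)=M(A)\Gamma^{-1}$.

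Fix $k$. By Assumption 2, for each $j\ne k$ there is a set $A_j$ with $F_j(A_j)\neq F_k(A_j)$. Then $V$ is also preserved by
$$
E_k=\prod_{j\ne k}\frac{D(A_j)-F_j(A_j)I_K}{F_k(A_j)-F_j(A_j)}=e_ke_k',
$$
where the last equality holds because the $j$th factor is diagonal with $j$th entry zero and $k$th entry one. Thus $V$ contains $E_k1_K=e_k$ for every $k$, which proves the claim for columns.

For rows, the same argument with the matrices acting from the right gives a subspace of their span that contains $\lambda$ and is preserved by $\Gamma$ and by every $E_k$. This subspace contains $\lambda\Gamma^{s-1}E_k=\operatorname{pr}(X_s=k)\,e_k'$ for all $s$ and $k$. By Assumption 3 it contains every $e_k'$.

**Step 2 (A change of basis between the models).** By Step 1 there are words $u_1,\ldots,u_K$ and $v_1,\ldots,v_K$ of length at most $K-1$ such that the matrix $P$ with rows $\lambda M(u_i)$ and the matrix $Q$ with columns $M(v_j)1_K$ are invertible. Since $\lambda$ and $1_K$ are non-zero, we may take $u_1$ and $v_1$ to be empty. Form the $K\times L$ matrix $\tilde P$ and the $L\times K$ matrix $\tilde Q$ from the same words in the second model.

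By (1), the $(i,j)$ entries of $PQ$ and $PM(A)Q$ are the probabilities of the concatenated words $u_iv_j$ and $u_iAv_j$. These words have length at most $2K-1$, so
$$
PQ=\tilde P\tilde Q,\qquad PM(A)Q=\tilde P\tilde M(A)\tilde Q. \tag{2}
$$
As $PQ$ has rank $K\geq L$, we have $L=K$, and $\tilde P$ and $\tilde Q$ are invertible. The first equation in (2) allows us to define the invertible matrix $R=\tilde P^{-1}P=\tilde QQ^{-1}$. Then
$$
RM(A)=\tilde M(A)R,\qquad \lambda=\tilde\lambda R,\qquad R1_K=1_K. \tag{3}
$$
These are, in turn, the second equation in (2), the first row of $P=\tilde PR$, and the first column of $RQ=\tilde Q$.

**Step 3 (The change of basis is a permutation).** Taking $A=\mathcal S$ in (3) gives $R\Gamma=\tilde\Gamma R$. Hence $RD(A)\Gamma=\tilde D(A)\tilde\Gamma R=\tilde D(A)R\Gamma$, and cancelling $\Gamma$ leaves $RD(A)=\tilde D(A)R$. Entry by entry,
$$
R_{j,k}\{F_k(A)-\tilde F_j(A)\}=0\qquad\text{for all measurable }A.
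$$
Thus $R_{j,k}\ne0$ implies $\tilde F_j=F_k$. By Assumption 2, row $j$ of $R$ has at most one non-zero entry. Since $R1_K=1_K$, it has exactly one, equal to one, say in column $\sigma(j)$. As $R$ is invertible, $\sigma$ is a permutation. We have $\tilde F_j=F_{\sigma(j)}$, and the equations $\lambda=\tilde\lambda R$ and $R\Gamma=\tilde\Gamma R$ read $\tilde\lambda_j=\lambda_{\sigma(j)}$ and $\tilde\alpha_{j,k}=\alpha_{\sigma(j),\sigma(k)}$. $\square$

### Proof of Theorem 3

We adapt the moment matching behind the lower bounds for binomial mixtures (Teicher, 1963) and for grouped samples (Vandermeulen and Scott, 2019). Let $G_0\ne G_1$ be probability measures on $\mathcal S$, put $N=2K-1$, and set
$$
H_i=(1-i/N)\,G_0+(i/N)\,G_1,\qquad p_i=2^{1-N}\binom Ni\qquad(i=0,\ldots,N).
$$
The $H_i$ are distinct. The $N$th finite difference of a polynomial $q$ of degree less than $N$ vanishes, so
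$$
\sum_{i\text{ even}}p_i\,q(i)=\sum_{i\text{ odd}}p_i\,q(i). \tag{4}
$$
The $p_i$ sum to two, so for $q=1$ both sides equal one.

The states of the first model are the $K$ even indices, and those of the second are the $K$ odd indices. In each model, state $i$ has distribution $H_i$, the initial distribution $\pi$ consists of the corresponding weights $p_i$, and $\Gamma=(I_K+1_K\pi)/2$. This matrix has positive entries, stationary distribution $\pi$, and eigenvalues $1$ and $1/2$. Hence Assumptions 1–3 hold.

Either chain can be generated by tossing a fair coin at each transition, keeping the state on heads and drawing a new one from $\pi$ on tails. Condition on the tosses. The tails cut $\{1,\ldots,N-1\}$ into intervals, and observations from different intervals are independent. For such an interval $J$, the event $\{Y_t\in A_t\text{ for all }t\in J\}$ has conditional probability
$$
\sum_i\pi_i\prod_{t\in J}H_i(A_t).
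$$
The product is a polynomial in $i$ of degree at most $N-1$, so by (4) this probability is the same in both models. Multiplying over the intervals and averaging over the tosses shows that the two laws of $(Y_1,\ldots,Y_{2K-2})$ agree. $\square$

## References

Alexandrovich, G., Holzmann, H. and Leister, A. (2016). Nonparametric identification and maximum likelihood estimation for hidden Markov models. *Biometrika* **103**, 423–434. arXiv:1404.4210.

Allman, E. S., Matias, C. and Rhodes, J. A. (2009). Identifiability of parameters in latent structure models with many observed variables. *Ann. Statist.* **37**, 3099–3132.

Blackwell, D. and Koopmans, L. (1957). On the identifiability problem for functions of finite Markov chains. *Ann. Math. Statist.* **28**, 1011–1015.

Bonhomme, S., Jochmans, K. and Robin, J.-M. (2016). Estimating multivariate latent-structure models. *Ann. Statist.* **44**, 540–563.

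Finesso, L. (1990). *Consistent Estimation of the Order for Markov and Hidden Markov Chains*. PhD thesis, University of Maryland.

Gassiat, E., Cleynen, A. and Robin, S. (2016). Inference in finite state space non parametric hidden Markov models and applications. *Statist. Comput.* **26**, 61–71.

Gilbert, E. J. (1959). On the identifiability problem for functions of finite Markov chains. *Ann. Math. Statist.* **30**, 688–697.

Ito, H., Amari, S. and Kobayashi, K. (1992). Identifiability of hidden Markov information sources and their minimum degrees of freedom. *IEEE Trans. Inform. Theory* **38**, 324–333.

Kruskal, J. B. (1977). Three-way arrays: rank and uniqueness of trilinear decompositions, with application to arithmetic complexity and statistics. *Linear Algebra Appl.* **18**, 95–138.

Paz, A. (1971). *Introduction to Probabilistic Automata*. Academic Press, New York.

Petrie, T. (1969). Probabilistic functions of finite state Markov chains. *Ann. Math. Statist.* **40**, 97–115.

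Schönhuth, A. (2014). Generic identification of binary-valued hidden Markov processes. *J. Algebr. Stat.* **5**. arXiv:1101.3712.

Schützenberger, M. P. (1961). On the definition of a family of automata. *Inform. Control* **4**, 245–270.

Teicher, H. (1963). Identifiability of finite mixtures. *Ann. Math. Statist.* **34**, 1265–1269.

Tune, P., Nguyen, H. X. and Roughan, M. (2013). Hidden Markov model identifiability via tensors. *Proc. IEEE Int. Symp. Inform. Theory*, 2299–2303. arXiv:1305.0321.

Vandermeulen, R. A. and Scott, C. D. (2019). An operator theoretic approach to nonparametric mixture models. *Ann. Statist.* **47**, 2704–2733. arXiv:1607.00071.

Vanluyten, B., Willems, J. C. and De Moor, B. (2008). Equivalence of state representations for hidden Markov models. *Systems Control Lett.* **57**, 410–419.
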